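\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theorembodyfont{\rmfamily}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newenvironment{proof}{\noindent\textsl{Proof}: }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Computing cutpoints in finite metric spaces in subcubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cutpoints of the \emph{tight span} of a finite metric $D$ determine how $D$ decomposes into blocks. Dress, Huber, Koolen, Moulton and Spillner showed that, for a metric on $n$ points, they can be computed in $O(n^3)$ time. We prove that computing them is equivalent, up to constant factors in the run time, to finding the least weight of a triangle through each vertex in one class of a weighted tripartite graph. Together with recent algorithms for shortest paths, this yields a deterministic $O(n^{2.993})$-algorithm for arbitrary real-valued metrics. The equivalence extends to every bound on the size of the blocks. If $D$ has a graph realization whose blocks have at most $k$ vertices, our algorithm takes $O(n^2+nk^{1.993})$ time, which is optimal for $k\le\sqrt n$.
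\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A common first step in representing distance data by a network is to break the data into pieces that can be treated independently. The tight span \cite{isbell,dress} provides a canonical way to do this. Let $D$ be a metric on a set $X$ with $n\ge3$ elements, abbreviate $D(x,y)$ to $xy$, and put
\[
P(D):=\{f\in\R^X: f(x)+f(y)\ge xy \text{ for all } x,y\in X\}.
\]
Call two elements $x,y$, not necessarily distinct, \emph{tight} for $f$ if $f(x)+f(y)=xy$. The \emph{tight span} $T(D)$ consists of those $f\in P(D)$ for which every element of $X$ belongs to a tight pair. It contains the set $K(D)$ of \emph{Kuratowski maps} $k_x:y\mapsto xy$. A \emph{cutpoint} is a point whose removal disconnects $T(D)$.

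Cutpoints have a combinatorial description. Let $\Gamma_f$ be the graph on $\supp(f):=\{x:f(x)\neq0\}$ in which distinct vertices $x,y$ are adjacent if $f(x)+f(y)>xy$. Then $f\in P(D)$ is a cutpoint if and only if $\Gamma_f$ is disconnected (see \cite{cutpoints} and \cite[Section~1]{source}). If $\supp(f)=X$ and $\Gamma_f$ is the disjoint union of two cliques $A$ and $B$, then $A|B$ is called a \emph{block split}. As in \cite{source}, we write $\Sigma_D$ for the set of block splits, $cut^*(D)$ for the set of cutpoints that are not of this form, and $Cut^*(D):=cut^*(D)\cup K(D)$.

These sets govern the \emph{realizations} of $D$. A realization is a connected graph $G$ with positive edge lengths whose vertex set contains $X$ and whose shortest-path metric $D_G$ restricts to $D$. A \emph{block} of $G$ is a maximal set of vertices inducing a connected subgraph without a cut vertex. In a \emph{block realization}, all blocks are cliques and all vertices outside $X$ are cut vertices of degree at least~3. We define the \emph{block size} of $D$ as the least $k$ such that $D$ has a realization whose blocks have at most $k$ vertices. It is $2$ for tree metrics, and it never exceeds $n$.

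Hertz and Varone \cite{hv-bridge,hv-cut} gave an $O(n^6)$-algorithm for decomposing a metric along its cutpoints, and another algorithm for computing cutpoints appeared in \cite{virtual}. Dress, Huber, Koolen, Moulton and Spillner \cite{source} then computed $Cut^*(D)$ in $O(n^3)$ time by inserting the elements of $X$ one at a time. To our knowledge, this bound has not been improved since.

In this paper, we improve it and identify the task on which the run time depends. An instance of the \emph{triangle problem} of \emph{order} $m$ consists of three real $m\times m$ matrices $U,V,W$, and it asks for the $m$ numbers
\[
\Delta_i:=\min_{j,p}\,(U_{ij}+V_{jp}+W_{pi}).
\]
We show, for every $4\le k\le n$, that computing $Cut^*(D)$ for metrics of block size at most $k$ is equivalent to solving $\lfloor n/k\rfloor$ instances of order $k$. Either task can be done with a constant number of calls to the other and $O(n^2)$ additional time (Theorem~\ref{thm:equivalence}). The case $k=n$ covers all metrics.

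The triangle problem can be solved with one $(\min,+)$-product of matrices. Alman and Vassilevska Williams \cite{avw} recently gave the first algorithms for this product with an exponent below~3. Using the subsequent deterministic algorithm for real inputs in \cite{ez}, we compute $Cut^*(D)$, $\Sigma_D$ and a block realization of $D$ in time
\[
O(n^2+nk^{1.993})\subseteq O(n^{2.993}).
\]
The numerical exponent is thus imported, and any faster algorithm for the product carries over without loss (see \cite{saha-ye,majdoddin} for further work on it). For integer distances bounded by a constant, we obtain $O(n^{9/4+\varepsilon})$ for every $\varepsilon>0$. For $k\le\sqrt n$, we obtain $O(n^2)$ with no fast matrix algorithm at all. This is optimal, since $K(D)$ alone consists of $n^2$ numbers.

We do not decide whether $O(n^2)$ time suffices for all metrics. By our equivalence, it does if and only if the triangle problem can be solved in quadratic time. That would give a quadratic algorithm for detecting a triangle in a graph, and an $O(n^{5/2}\log n)$-algorithm for the $(\min,+)$-product of matrices with polynomially bounded integer entries.

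Several of our tools have precedents. The line segments in Section~\ref{sec:modules} are those attached to block splits in \cite[Section~2]{source}, except that we allow them to be empty or a single point. The idea of looking for splits among the single-linkage clusters of the Farris transform comes from work of Bryant and Berry on the Buneman tree and related constructions \cite{bryant-berry}. Our converse reductions adapt techniques of Vassilevska Williams and Williams \cite{vww}, who related negative triangles to testing the triangle inequality and to shortest paths.

Throughout, $D$ is given as a matrix, and adding, subtracting, halving or comparing real numbers takes unit time. Statements about integer inputs refer to the word RAM, with each input number fitting into a word.

The paper is organized as follows. In Section~\ref{sec:modules}, we describe $Cut^*(D)$ in terms of a hierarchy of $O(n)$ subsets of $X$. In Section~\ref{sec:key}, we express the numbers occurring in this description through small instances of the triangle problem. Section~\ref{sec:algorithm} contains the algorithm, and Section~\ref{sec:converse} the converse reduction.

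%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules and clusters}
\label{sec:modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with two standard consequences of the definition of $T(D)$. If $f\in T(D)$, $g\in P(D)$ and $g\le f$, then $g=f$, since neither value of $f$ on a tight pair can be lowered. In particular, $f\in T(D)$ and $f(x)=0$ imply $f=k_x$.

Fix a \emph{root} $r\in X$, put $X':=X\setminus\{r\}$, and let
\[
s(x,y):=\tfrac12(rx+ry-xy)
\]
be the \emph{Farris transform}, or Gromov product, of $D$ at $r$. Note that $s(r,x)=0$ and $0\le s(x,y)\le s(x,x)=rx$ hold for all $x,y\in X$.

Let $A$ be a non-empty subset of $X'$ and put $B:=X\setminus A$. We call $A$ a \emph{module} if, for each $b\in B$, the value $s(a,b)$ is the same for all $a\in A$. We then denote this value by $s(A,b)$ and define
\[
u(A):=\min_{a,a'\in A}s(a,a'),\qquad
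\ell(A):=\max_{b,b'\in B}\big(s(A,b)+s(A,b')-s(b,b')\big),
\]
where $a=a'$ and $b=b'$ are allowed. For $t\in\R$, define $f_{A,t}\in\R^X$ by
\[
f_{A,t}(a):=ra-t\quad(a\in A),\qquad
f_{A,t}(b):=rb-2s(A,b)+t\quad(b\in B).
\]
The map $f=f_{A,t}$ satisfies $f(r)=t$ and, for all $a,a'\in A$ and $b,b'\in B$,
\begin{align}
f(a)+f(b)-ab&=0,\label{eq:ab}\\
f(a)+f(a')-aa'&=2\big(s(a,a')-t\big),\label{eq:aa}\\
f(b)+f(b')-bb'&=2\big(t-s(A,b)-s(A,b')+s(b,b')\big).\label{eq:bb}
\end{align}

\begin{lemma}
\label{lem:segment}
Let $A$ be a module, $B:=X\setminus A$ and $f:=f_{A,t}$.
\begin{itemize}
\item[(i)] We have $f\in P(D)$ if and only if $\ell(A)\le t\le u(A)$. In this case, $f\in T(D)$, and no edge of $\Gamma_f$ joins $A$ to $B$.
\item[(ii)] If $\ell(A)<t<u(A)$, then $\supp(f)=X$ and $\Gamma_f$ is the disjoint union of the cliques $A$ and $B$. In particular, $f\notin Cut^*(D)$.
\item[(iii)] If $\ell(A)\le u(A)$ and $t\in\{\ell(A),u(A)\}$, then $f\in Cut^*(D)$.
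\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is immediate from (\ref{eq:ab})--(\ref{eq:bb}). In (ii), the right-hand sides of (\ref{eq:aa}) and (\ref{eq:bb}) are all positive, including those with $a=a'$ or $b=b'$, which gives the claim.

In (iii), one of $A$ and $B$ contains a tight pair $y,y'$. If $f$ has a zero, then $f\in K(D)$. Otherwise, $y\ne y'$ and $\Gamma_f$ is disconnected. Together with any element on the other side, $y$ and $y'$ form three pairwise non-adjacent vertices. So $\Gamma_f$ is not a union of two cliques, and $f\in cut^*(D)$.
\end{proof}

There may be exponentially many modules, but we only need a few of them. For $t\in\R$, let $\Theta_t$ be the graph on $X'$ in which distinct vertices $x,y$ are adjacent if $s(x,y)>t$. A \emph{cluster} is a connected component of some $\Theta_t$, where we identify components with their vertex sets. Any two clusters are disjoint or nested, so there are at most $2n-3$ of them. Let $\cH$ be the set of those clusters that are modules. It contains $X'$ and all one-element subsets of $X'$.

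\begin{lemma}
\label{lem:component}
Let $f\in P(D)$, put $t:=f(r)$, and let $A$ be a non-empty subset of $X'$.
\begin{itemize}
\item[(i)] If all pairs $a\in A$, $b\notin A$ are tight for $f$, then $A$ is a module, $f=f_{A,t}$, and $s(A,b)\le t$ holds for all $b\notin A$.
\item[(ii)] If $f\in T(D)$ and $A$ is a component of $\Gamma_f$, then $A\in\cH$ and $f=f_{A,t}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a\in A$ and $b\notin A$. Tightness of $a,r$ gives $f(a)=ra-t$. Tightness of $a,b$ then gives
\[
f(b)=ab-ra+t=rb-2s(a,b)+t.
\]
Hence $s(a,b)$ does not depend on $a$, and $f=f_{A,t}$. The inequality $f(b)+f(r)\ge rb$ now reads $s(A,b)\le t$.

(ii) Every pair $a\in A$, $b\notin A$ is tight. For $b\in\supp(f)$, this holds because $A$ is a component, and otherwise it holds because $f=k_b$. So (i) applies, and no edge of $\Theta_t$ leaves $A$. By (\ref{eq:aa}), the graphs $\Theta_t$ and $\Gamma_f$ have the same edges inside $A$. Therefore, $A$ is a component of $\Theta_t$.
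\end{proof}

If $\Gamma_f$ is disconnected, one of its components avoids $r$. Thus the two lemmas yield the following description.

\begin{cor}
\label{cor:description}
We have
\begin{align*}
Cut^*(D)&=K(D)\cup\{f_{A,\ell(A)},\,f_{A,u(A)}: A\in\cH,\ \ell(A)\le u(A)\},\\
\Sigma_D&=\{A|(X\setminus A): A\in\cH,\ \ell(A)<u(A)\}.
\end{align*}
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Key properties of the hierarchy $\cH$}
\label{sec:key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We will see that $\cH$ and the numbers $u(A)$ can be found in $O(n^2)$ time. This section deals with the numbers $\ell(A)$.

Let $A\in\cH$ with $|A|\ge2$. Its \emph{children} $A_1,\dots,A_m$ are the maximal members of $\cH$ properly contained in $A$. They partition $A$, and $m\ge2$. Choose $y_i\in A_i$, put $y_0:=r$, and define a symmetric matrix $M=M_A$ with indices $0,\dots,m$ by
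\[
M_{ij}:=s(y_i,y_j)\quad(i\ne j),\qquad M_{ii}:=\max_{j\ne i}M_{ij}.
\]
For $1\le i\le m$, put
\begin{equation}
\label{eq:lambda}
\lambda_i:=\max_{0\le j,p\le m}\,(M_{ij}+M_{ip}-M_{jp}).
\end{equation}

\begin{lemma}
\label{lem:recursion}
We have $\ell(X')=0$ and, with the notation above,
\[
\ell(A_i)=\max\Big\{\ell(A),\ \lambda_i,\ \max_{1\le j\le m,\ j\ne i}\big(2M_{ij}-u(A_j)\big)\Big\}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $X\setminus X'=\{r\}$. The number $\ell(A_i)$ is the maximum of
\[
\varphi(b,b'):=s(y_i,b)+s(y_i,b')-s(b,b')
\]
over all $b,b'\notin A_i$. Since $A$ and its children are modules, there are, up to symmetry, four cases.
\begin{itemize}
\item The pairs $b,b'\notin A$ have maximum $\ell(A)$.
\item The pairs $b,b'\in A_j$ have maximum $2M_{ij}-u(A_j)$.
\item For $b\in A_j$ and $b'\in A_p$ with $j\ne p$, we have $\varphi(b,b')=M_{ij}+M_{ip}-M_{jp}$.
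\item For $b\in A_j$ and $b'\notin A$, we have $s(y_i,b')=s(b,b')$ and, therefore, $\varphi(b,b')=M_{ij}=M_{ij}+M_{i0}-M_{j0}$.
\end{itemize}
The last two cases produce exactly the terms of (\ref{eq:lambda}) in which $i,j,p$ are distinct. One of these terms equals $M_{ii}$, by the fourth case and because $M_{i0}=0$.

It remains to check that no other term of (\ref{eq:lambda}) exceeds $M_{ii}$. If $j=i$ or $p=i$, the term equals $M_{ii}$. If $j=p\ne i$, it equals $2M_{ij}-M_{jj}\le M_{ij}\le M_{ii}$.
\end{proof}

The matrix $M_A$ can be large even for a tree metric. However, its diagonal was chosen so that this is always due to repeated rows. Call two indices $i,j\ge1$ \emph{equivalent} if rows $i$ and $j$ of $M_A$ coincide. Retain the index $0$ and one index from each equivalence class, and let $\overline M_A$ be the resulting principal submatrix.

By symmetry, equivalent indices also have equal columns. So equivalent indices have the same value $\lambda_i$, and it suffices to let $j$ and $p$ in (\ref{eq:lambda}) range over the retained indices. In other words, for each retained index $i\ge 1$,
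\begin{equation}
\label{eq:instance}
\lambda_i=-\Delta_i\quad\text{for the instance}\quad
(U,V,W)=(-\overline M_A,\ \overline M_A,\ -\overline M_A).
\end{equation}
The next lemma bounds the orders of these instances.

\begin{lemma}
\label{lem:size}
The orders of the matrices $M_A$ sum to at most $3(n-2)$. If $k\ge3$ and $D$ has block size at most $k$, then every $\overline M_A$ has order at most $k$.
\end{lemma}

\begin{proof}
The hierarchy $\cH$ is a rooted tree with $n-1$ leaves. Hence the numbers $m-1$, taken over its inner nodes, sum to $n-2$. As $m+1\le3(m-1)$ for $m\geq 2$, the first claim follows.

Now let $G$ be a realization whose blocks have at most $k$ vertices. Fix $A$, let $Y$ be the set of those $y_i$ whose index is retained, and assume for a contradiction that $|Y|>k$. In particular, $|Y|\ge4$.

We first find a vertex $v$ of $G$ and a partition of $X$ into sets $A^*$ and $B^*$, each containing at least two elements of $Y$, such that every path from $A^*$ to $B^*$ meets $v$. Consider the tree whose nodes are the vertices and the blocks of $G$, each vertex being adjacent to the blocks containing it. It has a node $c$ such that every branch at $c$, that is, every component left after deleting $c$, contains at most $|Y|/2$ elements of $Y$.

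If $c$ is a block, there are at most $k$ branches, so one of them contains at least two elements of $Y$. Let $A^*$ be the set of elements of $X$ in this branch, and let $v$ be the neighbor of $c$ in it. If $c$ is a vertex, put $v:=c$ and count $\{v\}$ as an additional branch. Select a branch with at least two elements of $Y$ or, if there is none, two branches with one such element each. Let $A^*$ be the set of elements of $X$ in the selected branches. In both cases, $v$, $A^*$ and $B^*:=X\setminus A^*$ are as required. Exchanging the two sets if necessary, we may assume $r\in B^*$.

The map $f:x\mapsto D_G(v,x)$ lies in $P(D)$, and all pairs in $A^*\times B^*$ are tight for it. Put $t:=f(r)$. By Lemmas~\ref{lem:component}(i) and~\ref{lem:segment}(i), $A^*$ is a module, $f=f_{A^*,t}\in T(D)$, and
\[
s(A^*,b)\le t\le s(a,a')\qquad(a,a'\in A^*,\ b\in B^*).
\]

We claim that $M_{ij}=t$ for all distinct indices $i,j$, retained or not, with $y_i,y_j\in A^*$. Otherwise, $s(y_i,y_j)>t$. Then $f(y_i)=s(y_i,y_i)-t>0$, likewise $f(y_j)>0$, and $y_i,y_j$ are adjacent in $\Gamma_f$ by (\ref{eq:aa}). Their component $C$ is contained in $A^*$, and it belongs to $\cH$ by Lemma~\ref{lem:component}(ii). As $C$ meets two children of $A$, we get $A\subseteq C\subseteq A^*$. This is impossible, since $B^*$ contains an element of $Y\setminus\{r\}\subseteq A$.

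Consequently, whenever $y_i\in A^*$, row $i$ of $M_A$ has the entry $s(A^*,y_p)\le t$ in each column $p$ with $y_p\in B^*$. It has the entry $t$ in all other columns, including column $i$. All these rows coincide, contradicting the fact that $A^*$ contains two elements of $Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algorithm for $Cut^*(D)$}
\label{sec:algorithm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The results above lead to the algorithm \textsc{CutPointsFromClusters} in Figure~\ref{fig:algorithm}. It is given neither a realization nor the block size of $D$.

\begin{figure}[ht]
\begin{tabbing}
XXX\= XX\= XX\= \kill
{\large\textsc{CutPointsFromClusters}($D$)}\\
\rule{13cm}{0.5pt}\\
Input: \>\>\> a metric $D$ on $X$\\
Output: \>\>\> $Cut^*(D)$, $\Sigma_D$\\
\rule{13cm}{0.5pt}\\
1. \> Choose $r\in X$. Compute $s$ and all clusters.\\
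2. \> Compute $\cH$ and the numbers $u(A)$, $A\in\cH$.\\
3. \> Put $\ell(X'):=0$, $\mathcal C:=K(D)$ and $\Sigma:=\emptyset$.\\
4. \> \textbf{for each} $A\in\cH$ with $|A|\ge2$, parents before children, \textbf{do}\\
5. \>\> Compute $M_A$ and $\overline M_A$.\\
6. \>\> Solve the instance (\ref{eq:instance}) of the triangle problem.\\
7. \>\> Compute $\ell(A_i)$ for all children $A_i$ by Lemma~\ref{lem:recursion}.\\
8. \> \textbf{for each} $A\in\cH$ with $\ell(A)\le u(A)$ \textbf{do}\\
9. \>\> Add $f_{A,\ell(A)}$ and $f_{A,u(A)}$ to $\mathcal C$, recording $A$ with both maps.\\
10. \>\> \textbf{if} $\ell(A)<u(A)$, \textbf{then} add $A|(X\setminus A)$ to $\Sigma$.\\
11. \> \textbf{return} $\mathcal C$ and $\Sigma$.
\end{tabbing}
\caption{Computing $Cut^*(D)$ and $\Sigma_D$ from the hierarchy $\cH$.}
\label{fig:algorithm}
\end{figure}

As an illustration, take $X=\{a,b,c,d,e\}$ with
\begin{gather*}
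ab=3,\quad ac=6,\quad ad=9,\quad ae=5,\quad bc=5,\\
bd=8,\quad be=4,\quad cd=3,\quad ce=5,\quad de=4
\end{gather*}
(cf.\ the example in \cite{source}), and let $r=a$. Then $s(c,d)=6$, $s(d,e)=5$, $s(c,e)=3$, and $s(b,x)=2$ for $x\in\{c,d,e\}$. The clusters with more than one element are $\{c,d\}$, $\{c,d,e\}$ and $X'$, and the first of these is not a module. Lines~2--7 produce
\[
\begin{array}{c|cccccc}
A&X'&\{b\}&\{c,d,e\}&\{c\}&\{d\}&\{e\}\\ \hline
\ell(A)&0&2&2&6&8&5\\
u(A)&2&3&3&6&9&5
\end{array}
\]
where, for instance, $\ell(\{d\})=6+5-3$. So there are four block splits. The maps in $Cut^*(D)\setminus K(D)$, listed by their values on $a,\dots,e$, are $(2,1,4,7,3)$, $(3,2,3,6,2)$ and $(8,7,2,1,3)$.

\begin{theorem}
\label{thm:algorithm}
Let $D$ be a metric on $n$ points of block size at most $k$, where $3\le k\le n$. The algorithm \textsc{CutPointsFromClusters} computes $Cut^*(D)$ and $\Sigma_D$. The instances solved in Line~6 have order at most $k$, and their orders sum to less than $3n$. All other steps take $O(n^2)$ time in total. A further $O(n^2)$ time yields $cut^*(D)$ and the components of $\Gamma_f$ for all $f\in Cut^*(D)$.
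\end{theorem}

\begin{proof}
Correctness follows from Corollary~\ref{cor:description}, Lemma~\ref{lem:recursion} and (\ref{eq:instance}). The claim about Line~6 is Lemma~\ref{lem:size}. We now bound the time for the other lines.

For Line~1, compute a maximum spanning tree of the complete graph on $X'$ with weights $s$. This takes $O(n^2)$ time with Prim's algorithm. The components of $\Theta_t$ are those of the forest of tree edges of weight greater than $t$ \cite{gower-ross}. So we obtain the tree of all clusters in $O(n^2)$ time by inserting the tree edges in order of decreasing weight, edges of equal weight being inserted together.

For Line~2, compute $\min_{y\in C}s(y,x)$ and $\max_{y\in C}s(y,x)$ for every cluster $C$ and every $x\in X$. Working upwards, this takes $O(n)$ time per edge of the tree of clusters. The cluster $C$ is a module if and only if these two numbers agree for all $x\notin C$. Moreover, $u(C)$ is the least of the minima with $x\in C$.

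To recognize repeated vectors in Lines~5 and~9, we use a trie in which the children of each node are kept in a list. If it holds $q$ vectors of length $d$, a search or an insertion takes $O(d+q)$ time, because the children passed over along the way lead to distinct stored vectors. Thus Lines~5 and~7 take $O(m^2)$ time for a set with $m$ children, which is $O(n^2)$ in total by Lemma~\ref{lem:size}. Lines~3 and~8--10 handle $O(n)$ maps in $O(n)$ time each.

Finally, let $f\in Cut^*(D)$. By Lemmas~\ref{lem:component}(ii) and~\ref{lem:segment}, every component of $\Gamma_f$ that avoids $r$ is recorded with $f$ in Line~9. Conversely, a set recorded with $f$ avoids $r$, and no edge of $\Gamma_f$ leaves it. Hence the component of $x\in\supp(f)$ is the smallest set recorded with $f$ that contains $x$, and it is the component of $r$ if there is no such set. There are $O(n)$ records altogether, so all components are found in $O(n^2)$ time. The set $cut^*(D)$ consists of the maps with at least two components.
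\end{proof}

We combine this with two known results on the \emph{$(\min,+)$-product} of $m\times m$ matrices $U$ and $V$, whose entries are $\min_j(U_{ij}+V_{jp})$.

First, all distances in a directed graph with $m$ vertices, real edge weights and no negative cycles can be computed deterministically in $O(m^{2.9929729})$ time \cite{ez}. Applied to an acyclic graph with three layers, this computes the product.

Second, if the entries are integers of absolute value $O(N)$, the product can be computed in $O(Nm^{\omega+\varepsilon})$ time for every $\varepsilon>0$, where $\omega$ is the exponent of matrix multiplication \cite{agm}. It is now known that $\omega\le9/4$ \cite{openai,pass}.

\begin{cor}
\label{cor:time}
Let $D$, $n$ and $k$ be as in Theorem~\ref{thm:algorithm}. If the triangle problem of order $m$ can be solved in $O(m^c)$ time, where $c\ge2$, then $Cut^*(D)$, $cut^*(D)$ and $\Sigma_D$ can be computed in $O(n^2+nk^{c-1})$ time. In particular, they can be computed deterministically
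\begin{itemize}
\item[(i)] in $O(n^2+nk^{1.993})$ time, and hence in $O(n^{2.993})$ time for every metric;
\item[(ii)] in $O(n^2)$ time if $k\le\sqrt n$;
\item[(iii)] in $O(n^2+Nnk^{5/4+\varepsilon})$ time, for every $\varepsilon>0$, if all distances are integers not exceeding $N$.
\end{itemize}
\end{cor}

\begin{proof}
The orders $m$ of the instances in Line~6 satisfy $\sum m^c\le k^{c-1}\sum m\le3nk^{c-1}$. An instance is solved by one $(\min,+)$-product and $O(m^2)$ further operations, which gives (i). For (ii), direct evaluation with $c=3$ suffices. For (iii), note that the entries of $2\overline M_A$ are integers between $0$ and $2N$.
\end{proof}

In \cite{source}, passing from the cutpoints to a block realization takes another $O(n^3)$ time. The next result shows that the bounds above hold for this task as well.

\begin{prop}
\label{prop:realization}
After running the algorithm, one can compute in $O(n^2)$ time a block realization of $D$ with vertex set $Cut^*(D)$, where each $x\in X$ is identified with $k_x$.
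\end{prop}

\begin{proof}
For each $f\in Cut^*(D)$, choose a set $Z_f\subseteq X$ with at most two elements such that every element of $X$ forms a tight pair with some element of $Z_f$. For $f=k_x$, take $\{x\}$. For any other map $f=f_{A,t}$, take $\{a,r\}$ with $a\in A$.

Let $f,g\in Cut^*(D)$, and let $\delta:=\|f-g\|$ be their distance in the maximum norm. If $f(x)-g(x)=\delta$ and $x,y$ are tight for $f$, then $g(y)\ge xy-g(x)=f(y)+\delta$. The same holds with $f$ and $g$ exchanged. So both $f-g$ and $g-f$ attain the value $\delta$, and
\begin{equation}
\label{eq:distance}
\|f-g\|=\max_{y\in Z_f}\big(g(y)-f(y)\big).
\end{equation}
In particular, $\|k_x-g\|=g(x)$.

For distinct $g,h\in Cut^*(D)$, the set $\{x:g(x)<h(x)\}$ is a clique of $\Gamma_h$, and it meets $Z_g$ by (\ref{eq:distance}). Let $C_h(g)$ be the component of $\Gamma_h$ containing it. Given the components from Theorem~\ref{thm:algorithm}, we can thus find $\|g-h\|$ and $C_h(g)$ in constant time.

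Say that $h$ \emph{separates} two other maps $f$ and $g$ if $C_h(f)\ne C_h(g)$. In this case, choose $x,y$ with $h(x)-f(x)=\|h-f\|$ and $h(y)-g(y)=\|h-g\|$. They lie in different components of $\Gamma_h$, so $g(x)\ge xy-g(y)=h(x)+\|h-g\|$. It follows that
\[
\|f-g\|=\|f-h\|+\|h-g\|.
\]
Let $G$ be the graph on $Cut^*(D)$ in which $f$ and $g$ are joined by an edge of length $\|f-g\|$ whenever no vertex separates them. Induction on $\|f-g\|$ shows that $D_G(f,g)=\|f-g\|$ for all $f,g$. Hence $G$ realizes $D$.

Next, $h$ separates $f$ and $g$ if and only if they lie in different components of $G-h$. Indeed, $C_h$ is constant along the edges of $G-h$. Conversely, a shortest path from $g$ to $k_x$ avoids $h$ if $g(x)<h(x)$, and a shortest path from $k_x$ to $k_y$ avoids $h$ if $x,y$ are adjacent in $\Gamma_h$.

It follows that non-adjacent vertices never lie in a common block, so all blocks are cliques. Let $h\notin K(D)$. Since $\Gamma_h$ is disconnected and $x\in C_h(k_x)$ for all $x$, the vertex $h$ is a cut vertex. Moreover, $\Gamma_h$ has three pairwise non-adjacent vertices. Any two of them are tight for $h$, so shortest paths from $h$ to these three start with different edges. Thus $G$ is a block realization.

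To list its edges, compute for each $f\ne k_r$ the vertex $\pi(f)$ closest to $f$ among $k_r$ and the vertices separating $f$ from $k_r$. This takes $O(n)$ time per vertex. A shortest path from $k_r$ to $f$ enters its last block at $\pi(f)$. Therefore, $f$ and $g$ are adjacent if and only if $\pi(f)=g$, or $\pi(g)=f$, or $\pi(f)=\pi(g)$ and this vertex does not separate them. This can be tested in constant time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The converse reduction}
\label{sec:converse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that no algorithm for $Cut^*(D)$ can avoid the work done in Line~6. We first encode instances of the triangle problem in a metric.

\begin{lemma}
\label{lem:encoding}
Given $q$ instances of the triangle problem of order $m$, one can construct a metric $D$ on $3qm+1$ points, of block size at most $3m+1$, such that their answers can be read off from $Cut^*(D)$. Both steps take $O(q^2m^2)$ time. If all entries are integers of absolute value at most $L$, for an integer $L\geq1$, then all distances are integers not exceeding $15L$.
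\end{lemma}

\begin{proof}
Let $L>0$ bound the absolute values of all entries. For one instance $(U,V,W)$, take points $a_i,b_i,c_i$ for $1\le i\le m$ and one further point $o$. Put
\[
a_ib_j:=9L+U_{ij},\qquad a_ic_p:=9L+W_{pi},\qquad b_jc_p:=14L-V_{jp},
\]
and give all other pairs of distinct points the distance $9L$. These distances lie between $8L$ and $15L$, so they form a metric. Glue the $q$ weighted complete graphs obtained in this way at $o$, and let $D$ be the shortest-path metric of the resulting graph. Its block size is at most $3m+1$.

Fix a point $x=a_i$ of one instance, and consider $\psi(y,z):=xy+xz-yz$ for $y,z\ne x$. Within this instance,
\[
\psi(b_j,c_p)=4L+U_{ij}+V_{jp}+W_{pi}\in[L,7L].
\]
Every other pair in the instance has $\psi(y,z)\ge7L$. Indeed, if $yz\le9L$, then $\psi(y,z)\ge8L+8L-9L$. Otherwise, one of $y,z$ is some $a_{i'}$, and $\psi(y,z)\ge9L+8L-10L$. If only $z$ lies outside the instance, then $\psi(y,z)=\psi(y,o)$. If both points lie outside, then $\psi(y,z)\ge2\,xo=18L$. Hence the minimum of $\psi$ is $4L+\Delta_i>0$.

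Now use $x$ as the root. Then $\ell(X')=0$ and $u(X')=\alpha:=2L+\Delta_i/2$. By Lemma~\ref{lem:segment}(iii), $Cut^*(D)$ contains the map $f_{X',\alpha}$, whose value at $x$ is $\alpha$. Suppose that $f\in T(D)$ satisfies $0<t:=f(x)<\alpha$. Then $f_{X',t}\in P(D)$ and $f_{X',t}\le f$. So $f=f_{X',t}$, and $f\notin Cut^*(D)$ by Lemma~\ref{lem:segment}(ii). We conclude that
\[
\Delta_i=2\min\{f(a_i):f\in Cut^*(D),\ f(a_i)>0\}-4L.
\]
Since $Cut^*(D)$ has $O(qm)$ elements by Corollary~\ref{cor:description}, the time bound follows.
\end{proof}

\begin{theorem}
\label{thm:equivalence}
For $4\le k\le n$, consider the following tasks.
\begin{itemize}
\item[(C)] Compute $Cut^*(D)$ for a metric $D$ on at most $n$ points of block size at most $k$.
\item[(T)] Solve $\lfloor n/k\rfloor$ instances of the triangle problem of order at most $k$.
\end{itemize}
Each task can be carried out deterministically with $O(1)$ calls to the other and $O(n^2)$ additional time, where the constants are absolute. In particular, computing $Cut^*(D)$ for arbitrary metrics on $n$ points and solving the triangle problem of order $n$ have the same complexity up to constant factors.
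\end{theorem}

\begin{proof}
To reduce (C) to (T), run our algorithm. The instances in Line~6 do not depend on each other's answers, so they can be solved together. Pack them greedily into groups of total order at most $k$. Two consecutive groups have total order greater than $k$, so there are at most $6n/k+1$ groups.

Merge each group into one instance by placing its matrices along the diagonal and setting all other entries to $5L$, where $L>0$ bounds the absolute values of the entries. A triple of indices that does not come from a single instance has weight at least $9L$, whereas any other triple has weight at most $3L$. So the answers are unchanged, and $O(1)$ calls to (T) suffice.

To reduce (T) to (C), put $q:=\lfloor n/k\rfloor$ and $m:=\lfloor(k-1)/3\rfloor\geq 1$. Since $k\le6m$, the indices of each instance can be covered by six lists of length $m$, with repetitions allowed. Choosing one list for each of $i$, $j$ and $p$ gives $6^3$ instances of order $m$, and the original answers are minima of their answers. For each of the $6^3$ choices, apply Lemma~\ref{lem:encoding} to the corresponding $q$ instances. The resulting metric has $3qm+1\le n$ points and block size at most $3m+1\le k$.

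The last assertion is the case $k=n$, as both problems require $\Omega(n^2)$ time.
\end{proof}

Lemma~\ref{lem:encoding} uses the numerical values of the cutpoints. For integer inputs, even the list of block splits is as hard to find, up to a logarithmic factor.

\begin{prop}
\label{prop:splits}
An instance of the triangle problem of order $m$ with integer entries of absolute value at most $N$, where $N\ge2$, can be solved in $O(m^2\log N)$ time plus $O(\log N)$ computations of $\Sigma_D$. The metrics involved have $3m$ points and integer distances of size $O(N)$.
\end{prop}

\begin{proof}
Suppose first that all $\Delta_i$ are known to be non-negative, and that we only want to know which of them are positive. Let the integer $L\geq1$ bound the absolute values of the entries. On points $a_i,b_i,c_i$, put
\[
a_ib_j:=8L+U_{ij},\qquad a_ic_p:=8L+W_{pi},\qquad b_jc_p:=16L-V_{jp},
\]
and give distinct points with the same letter the distance $12L$. All triangle inequalities between three distinct points hold strictly, except possibly for
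\[
a_ib_j+a_ic_p-b_jc_p=U_{ij}+V_{jp}+W_{pi}\ge0.
\]
So this is a metric. By Corollary~\ref{cor:description} with root $a_i$, the split $\{a_i\}|(X\setminus\{a_i\})$ is a block split if and only if $\Delta_i>0$.

For the general case, add $N$ to all entries to make them non-negative. Let $\Delta^{(h)}_i$ be the answers when each entry $w$ is then replaced by $\lfloor w/2^h\rfloor$. They vanish for $2^h>2N$, and
\[
2\Delta^{(h+1)}_i\le\Delta^{(h)}_i\le2\Delta^{(h+1)}_i+3.
\]
To pass from $h+1$ to $h$, start with the lower bounds $\theta_i:=2\Delta^{(h+1)}_i$. Apply the test above to the rounded instance with $\theta_i$ subtracted from row $i$ of $U$, and increase $\theta_i$ by one wherever the answer is positive. After three such rounds, $\theta_i=\Delta^{(h)}_i$ holds for all $i$.
\end{proof}

We end with the consequences that a faster algorithm for cutpoints would have. The case $c=2$ gives the statements made in the introduction.

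\begin{cor}
\label{cor:consequences}
Suppose that $Cut^*(D)$ can be computed in $O(n^c)$ time, where $c\ge2$, for metrics with polynomially bounded integer distances.
\begin{itemize}
\item[(i)] The vertices that lie in a triangle of a given graph with $n$ vertices can be found in $O(n^c)$ time. For this, the assumption is only needed for distances not exceeding $15$.
\item[(ii)] The $(\min,+)$-product of two $n\times n$ matrices with polynomially bounded integer entries can be computed in $O(n^{(3+c)/2}\log n)$ time.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $U=V=W$ have the entry $0$ for adjacent vertices and the entry $1$ elsewhere. Then $\Delta_i=0$ if and only if $i$ lies in a triangle. Now apply Lemma~\ref{lem:encoding} with $q=L=1$.

(ii) We adapt the method of \cite{vww}. By simultaneous binary search, the product of $U$ and $V$ is obtained from $O(\log n)$ rounds of the following task: given an integer matrix $Z$, mark all pairs $(i,p)$ with $\min_j(U_{ij}+V_{jp})<Z_{ip}$.

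Put $g:=\lceil\sqrt n\rceil$, and divide $\{1,\dots,n\}$ into at most $g$ groups of size at most $g$. Treat the ordered pairs $(J,J')$ of groups in turn, declaring all rows $i$ active at the start of each turn. While there are active rows, select $g$ of them, or all of them if fewer remain. Solve the triangle problem for these rows, with $j\in J$ and $p\in J'$, repeating indices if necessary to reach order $g$. Here, $W_{pi}:=-Z_{ip}$ if $(i,p)$ is unmarked. Otherwise, $W_{pi}$ is chosen large enough to make every sum containing it positive.

If $\Delta_i\ge0$, deactivate $i$. If $\Delta_i<0$, mark a pair $(i,p)$ attaining the minimum. To obtain such a $p$ along with $\Delta_i$, multiply all entries by $n+1$ and add $p$ to $W_{pi}$ before the call, and divide the answer by $n+1$ with remainder. After the last turn, exactly the required pairs are marked.

There are at most $n^2$ markings and $ng^2$ deactivations. So there are $O(n^{3/2})$ calls with $g$ distinct rows. A call with fewer rows includes all active rows, and a row receives at most $g$ marks per turn. Hence there are at most $g+1$ such calls per turn, and $O(n^{3/2})$ altogether. By Lemma~\ref{lem:encoding}, each call takes $O(g^c)$ time, which gives the stated bound.
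\end{proof}

\end{document}
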